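# A short proof of the Bernstein–Reznikov bound for triple products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Bernstein and Reznikov, conjectured by Sarnak, on the spectral coefficients of the square of a Maass form. The proof gives the optimal bound $\log T$ in place of $(\log T)^3$. It treats all lattices and all eigenvalues at once. Its ingredients are the mean value property, an integration by parts, and Euler's product for $\cosh \pi r$.

## 1. Introduction

### The theorem

Let $\mathbb D$ be the unit disc with the metric of curvature $-1$. Its nonnegative Laplacian is
$$\Delta=-(1-|z|^2)^2\,\partial\bar\partial .$$
Let $G\cong \mathrm{PSL}_2(\mathbb R)$ be the group of holomorphic automorphisms of $\mathbb D$, let $\Gamma\subset G$ be any lattice, and put $Y=\Gamma\backslash\mathbb D$.

Fix a bounded function $\phi$ on $Y$ with $\Delta\phi=\mu\phi$ and $\mu\ge0$. Thus $\phi$ may be any eigenfunction if $Y$ is compact, and any Maass cusp form otherwise.

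Let $\sigma$ be the spectral measure of $\phi^2$ for $\Delta$. It lives on $[0,\infty)$ and has mass $\|\phi\|_4^4$. By the spectral decomposition of $L^2(Y)$ [Iw, Chs. 4 and 7],
$$
\int h\,d\sigma=\sum_i h(\mu_i)\,|\langle\phi^2,\phi_i\rangle|^2
+\frac1{4\pi}\sum_j\int_{\mathbb R}h(\tfrac14+t^2)\,|\langle\phi^2,E_j(\tfrac12+it)\rangle|^2\,dt .
$$
Here $\{\phi_i\}$ is an orthonormal eigenbasis of the discrete spectrum, with eigenvalues $\mu_i$. The $E_j$ are the Eisenstein series, which are absent if $Y$ is compact.

Write the spectral variable as $\xi=(1-\lambda^2)/4$. Then $|\lambda|\le1$ if $\xi\le\frac14$, and $|\lambda|=2r$ if $\xi=\frac14+r^2$ with $r\ge0$. Put
$$
B(S,T)=\int_{S\le|\lambda|\le T}e^{\pi|\lambda|/2}\,d\sigma .
$$
For compact $Y$ this is the sum of the numbers $b_i=|\langle\phi^2,\phi_i\rangle|^2e^{\pi|\lambda_i|/2}$ over $S\le|\lambda_i|\le T$.

**Theorem.** *There is a constant $C_\mu$, depending only on $\mu$, such that for all $T\ge2$,*
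$$
B(T,2T)\le C_\mu\|\phi\|_4^4
\qquad\text{and}\qquad
B(0,T)\le C_\mu\|\phi\|_4^4\,\log T .
$$

This contains the main theorem of [BR99, §0.2], which states that $\sum_{|\lambda_i|\le T}b_i\ll(\log T)^3$. It also contains the noncompact version [BR99, §4.2], whose left side is at most $4\pi B(0,2T)$.

### Previous results

Good [Go] proved exponential decay of such coefficients for holomorphic cusp forms. Sarnak [Sa] treated Maass forms by analytic continuation, losing a power of $T$.

Bernstein and Reznikov [BR99] obtained $(\log T)^3$. They use analytic continuation of representations, maximal invariant Sobolev norms, and a dyadic decomposition in an explicit model. The complementary series and the cusps need additional arguments. Krötz and Stanton [KS] extended this method to other groups.

The best known bound is $B(T,2T)\ll1$, due to Bernstein and Reznikov [BR04]. Its order is optimal, and theirs is the simplest earlier proof I know. It uses the uniqueness of invariant trilinear functionals, the explicit evaluation of a model triple integral, and the construction of test functionals on Hermitian forms. It is written out for compact surfaces and the principal series.

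Later papers address finer questions, which we do not consider here. Short spectral intervals are studied in [BR10] and, for holomorphic forms, in [A+]. Individual bounds uniform in both eigenvalues, with a power loss, are proved in [JPZ] using asymptotics of conical functions.

### What is new

The contribution is the proof, which also gives a constant independent of $\Gamma$. It needs no classification or models of representations, no Sobolev norms, no trilinear functionals, and no asymptotics of special functions.

The idea is to expand a function in a Taylor series at each point of $Y$ and set $\bar z=0$. This operation respects products. The mean value property expresses its effect on $\partial\phi$ and $\bar\partial\phi$ by elementary integrals, which can be bounded by taking absolute values. Working with $\partial\phi\,\bar\partial\phi$ instead of $\phi^2$ avoids any loss of logarithms.

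The general plan of comparing a holomorphic extension with a positive spectral expansion comes from [Sa] and [BR99]. Setting $\bar z=0$ corresponds to the unipotent description of the crown domain in [KO].

The tools are classical. Formula (2) below is Selberg's eigenfunction principle [Se] for Berezin's kernel [Be]. The kernel estimates are those used to show that the Bergman projection maps $L^\infty$ into the Bloch space [HKZ, Ch. 1]. Lemma 2 is the norm identity for Maass's raising operators. We prove all of these below.

## 2. Notation

Let $X=\Gamma\backslash G$, with the right-invariant measure that projects to hyperbolic area on $Y$ under $g\mapsto g0$. Let $dm$ be Euclidean area divided by $\pi$. For $w\in\mathbb D$ define $\tau_w\in G$ by
$$\tau_w(z)=\frac{z+w}{1+\bar wz},\qquad\text{so that}\quad \tau_w^{-1}=\tau_{-w}.$$

We view a function $f$ on $Y$ as a $\Gamma$-invariant function on $\mathbb D$ and write $f_g=f\circ g$. This depends only on the class of $g$ in $X$, and $(\Delta f)_g=\Delta f_g$.

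Call a smooth $f$ on $Y$ *tame* if each derivative of $f_g$, of any order $\ge 0$, is bounded on $|z|\le\frac12$ uniformly in $g$. Tame functions form an algebra that is stable under $\Delta$. If $Y$ is compact, every smooth function is tame.

For a function $u$ that is smooth near $0$, define the formal power series
$$Hu(z)=\sum_{n\ge0}\frac{\partial^nu(0)}{n!}\,z^n .$$
It is the Taylor series of $u$ with $\bar z$ set equal to $0$. Hence
$$H(uv)=Hu\cdot Hv,\qquad H(1-|z|^2)=1. \tag{1}$$
For smooth $f$ on $Y$, define functions $A_nf$ on $X$ by
$$Hf_g(z)=\sum_{n\ge0}A_nf(g)\,z^n .$$

Finally, write $\mu=s(1-s)$ with $s\in[0,1]$ or $\operatorname{Re}s=\frac12$, and put
$$
\kappa=\Gamma(1+s)\Gamma(2-s)>0,\qquad
Q_n(\xi)=\prod_{k=0}^{n-1}\frac{\xi+k(k+1)}{(k+1)^2}.
$$
Note that $Q_n\ge0$ on $[0,\infty)$.

## 3. Three lemmas

**Lemma 1 (mean value property).** *The function $\phi$ is tame, and the series $H(\partial\phi_g)$ and $H(\bar\partial\phi_g)$ converge in $\mathbb D$. For each $z\in\mathbb D$, as functions of $g$, they satisfy*
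$$
\|H(\partial\phi_g)(z)\|_{L^4(X)}\le\frac{6\,\|\phi\|_4}{\kappa\,(1-|z|)},
\qquad
\|H(\bar\partial\phi_g)(z)\|_{L^4(X)}\le\frac{8\,\|\phi\|_4}{\kappa}.
$$

*Proof.* Use the half-plane coordinate $x+iy=i(1+z)/(1-z)$. The function $v=y^s$ satisfies $\Delta v=\mu v$ and equals $1$ at $z=0$. Its integral converges absolutely, and by Euler's beta integral,
$$
\int_{\mathbb D}v\,dm=\frac4\pi\int_0^\infty\!\!\int_{\mathbb R}\frac{y^s\,dx\,dy}{(x^2+(1+y)^2)^2}
=2\int_0^\infty\frac{y^s\,dy}{(1+y)^3}=\kappa .
$$

Let $u$ be any bounded solution of $\Delta u=\mu u$ on $\mathbb D$. The average of $u-u(0)v$ over rotations is a smooth radial solution that vanishes at $0$. It is therefore zero, because the radial equation has a regular singular point at $0$ with exponents $0,0$. Thus $\int u\,dm=\kappa\,u(0)$.

Apply this to $u=\phi_g\circ\tau_z$ and change variables. The Jacobian is $|\tau_{-z}'(w)|^2=(1-|z|^2)^2|1-z\bar w|^{-4}$. We obtain $\phi_g(z)=\Phi_g(z,\bar z)$, where
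$$
\Phi_g(z,\zeta)=\frac1\kappa\int_{\mathbb D}\frac{(1-z\zeta)^2}{(1-z\bar w)^2(1-\zeta w)^2}\,\phi(gw)\,dm(w). \tag{2}
$$
Since $\phi$ is bounded, $\Phi_g$ is holomorphic on $\mathbb D^2$ and locally bounded uniformly in $g$. By Cauchy's estimates, $\phi$ is tame.

Differentiating (2) in $z$ or in $\zeta$, and then setting $\zeta=0$, gives for all $z\in\mathbb D$
$$
H(\partial\phi_g)(z)=\frac2\kappa\int_{\mathbb D}\frac{\bar w\,\phi(gw)}{(1-z\bar w)^3}\,dm(w),\qquad
H(\bar\partial\phi_g)(z)=\frac2\kappa\int_{\mathbb D}\frac{(w-z)\,\phi(gw)}{(1-z\bar w)^2}\,dm(w).
$$
Put $\delta=1-|z|$. For $w\in\mathbb D$ we have $|1-z\bar w|\ge\max(|w-z|,\delta)$. Polar coordinates centred at $z$ therefore give
$$
\int_{\mathbb D}\frac{dm(w)}{|1-z\bar w|^3}\le\int_0^\infty\frac{2t\,dt}{\max(t,\delta)^3}=\frac3\delta,
\qquad
\int_{\mathbb D}\frac{|w-z|\,dm(w)}{|1-z\bar w|^2}\le\int_0^2\frac{2t\,dt}{t}=4 .
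$$
By right invariance, $g\mapsto\phi(gw)=\phi(g\tau_w0)$ has $L^4(X)$-norm $\|\phi\|_4$ for every $w$. Minkowski's inequality finishes the proof. ∎

**Lemma 2 (integration by parts).** *For tame $f,h$ and all $n\ge0$,*
$$\langle A_nf,A_nh\rangle_{L^2(X)}=\langle f,Q_n(\Delta)h\rangle_{L^2(Y)} .$$

*Proof.* For smooth $U$ on $X$ put
$$RU(g)=\partial_w\,U(g\tau_w)\big|_{w=0},\qquad LU(g)=\partial_{\bar w}\,U(g\tau_w)\big|_{w=0}.$$
Take $U=A_nf$ and $V=A_{n+1}h$. Right invariance gives
$$\int_XU(g\tau_w)\,\overline{V(g)}\,dg=\int_XU(g)\,\overline{V(g\tau_{-w})}\,dg .$$
Tameness and the finite volume of $X$ allow us to apply $\partial_w$ under the integrals. Hence $\langle RU,V\rangle=-\langle U,LV\rangle$.

Since $\tau_w(z)=z+w-\bar wz^2+O(|w|^2)$, the chain rule gives, for smooth $u$,
$$
\partial_w(u\circ\tau_w)\big|_{w=0}=\partial u-\bar z^2\,\bar\partial u,
\qquad
\partial_{\bar w}(u\circ\tau_w)\big|_{w=0}=\bar\partial u-z^2\,\partial u .
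$$
Take $u=f_g$ in the first formula and read off the coefficient of $z^n$. This gives
$$RA_nf=(n+1)A_{n+1}f .$$
Take $u=h_g$ in the second formula, and let $c$ be the Taylor coefficient of $z^{n+1}\bar z$ in $u$. Reading off the coefficient of $z^{n+1}$ gives $LA_{n+1}h(g)=c-nA_nh(g)$. By the formula for $\Delta$, we also have $A_n(\Delta h)(g)=-(n+1)c$. Therefore
$$-(n+1)\,LA_{n+1}h=A_n\big(\Delta h+n(n+1)h\big).$$
Combining these identities,
$$
(n+1)^2\langle A_{n+1}f,A_{n+1}h\rangle
=(n+1)\langle RA_nf,A_{n+1}h\rangle
=\big\langle A_nf,\,A_n(\Delta h+n(n+1)h)\big\rangle .
$$
The lemma follows by induction on $n$, starting from $A_0f(g)=f(g0)$. ∎

**Lemma 3 (Euler's product).** *If $n\ge1$ and $0\le r\le\sqrt n$, then*
$$Q_n(\tfrac14+r^2)\ge \frac{e^{\pi r}}{8en}.$$

*Proof.* We have
$$
Q_n(\tfrac14+r^2)=\prod_{k=0}^{n-1}\frac{(k+\frac12)^2}{(k+1)^2}\;\cdot\;\prod_{k=0}^{n-1}\Big(1+\frac{r^2}{(k+\frac12)^2}\Big).
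$$
Since $(k+\frac12)^2\ge k(k+1)$, the first product is at least $\frac14\prod_{k=1}^{n-1}\frac k{k+1}=\frac1{4n}$.

The second product, extended over all $k\ge0$, equals $\cosh\pi r\ge\frac12e^{\pi r}$. The factors with $k\ge n$ contribute at most
$$\exp\Big(\sum_{k\ge n}\frac{r^2}{k(k+1)}\Big)=e^{r^2/n}\le e. \qquad ∎$$

## 4. Proof of the theorem

In this section the constants implied by $\ll$ are absolute. Consider the tame function
$$q=(\mu-\tfrac12\Delta)(\phi^2) .$$
The product rule gives $q_g=(1-|z|^2)^2\,\partial\phi_g\,\bar\partial\phi_g$. By (1),
$$Hq_g=H(\partial\phi_g)\cdot H(\bar\partial\phi_g).$$
By Lemma 1 this series converges in $\mathbb D$, and the Cauchy–Schwarz inequality gives
$$\int_X|Hq_g(z)|^2\,dg\ll\frac{M}{(1-|z|)^2},\qquad\text{where } M=\kappa^{-4}\|\phi\|_4^4 .$$
Average this over the circle $|z|=\rho<1$. Parseval's identity turns the left side into $\sum_n\rho^{2n}\|A_nq\|_{L^2(X)}^2$.

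By Lemma 2, $\|A_nq\|^2=\langle q,Q_n(\Delta)q\rangle$. All the functions $\Delta^k(\phi^2)$ are smooth and bounded, so $\phi^2$ lies in the domain of every power of the self-adjoint Laplacian. The spectral theorem now gives
$$
\sum_{n\ge0}\rho^{2n}\int Q_n(\xi)\,(\mu-\tfrac12\xi)^2\,d\sigma(\xi)\ll\frac M{(1-\rho)^2}. \tag{3}
$$

Let $N\ge1$ be an integer and take $\rho=1-\frac1{4N}$. All integrands in (3) are nonnegative. We may therefore keep only the $N$ terms with $N\le n<2N$, and only the points $\xi=\frac14+r^2$ with $0\le r\le\sqrt N$. For these, $\rho^n\ge\frac12$, and Lemma 3 gives $Q_n(\xi)\ge e^{\pi r}/(16eN)$. Hence
$$
\int_{0\le r\le\sqrt N}e^{\pi r}\,(\mu-\tfrac12\xi)^2\,d\sigma\ll MN^2 . \tag{4}
$$

Suppose that $T\ge T_0:=\max(2,4\sqrt\mu)$, and take $N=\lceil T^2\rceil$. If $T\le|\lambda|\le2T$, then $r=|\lambda|/2\le\sqrt N$ and $\xi\ge T^2/4\ge4\mu$. In particular, $\frac12\xi-\mu\ge T^2/16$. So (4) gives
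$$B(T,2T)\ll \kappa^{-4}\|\phi\|_4^4\qquad(T\ge T_0).$$
The remaining range is covered by the trivial bound $B(0,2T_0)\le e^{\pi T_0}\|\phi\|_4^4$. This proves the first inequality of the theorem. Summing over $O(\log T)$ dyadic intervals proves the second. ∎

## 5. Two complements

Neither of the following is needed for the theorem.

**The pointwise bound of [BR99].** The hardest step of [BR99] is a logarithmic bound for the holomorphic extension of $\phi$. It follows directly from (2).

Let $\Phi$ denote $\Phi_g$ for $g$ the identity. Then $\Phi_g(z,\zeta)=\Phi\big(gz,\overline{g\bar\zeta}\,\big)$, since both sides are holomorphic and they agree when $\zeta=\bar z$. Given $a,b\in\mathbb D$, choose $g$ and $z$ with $b=g0$ and $a=gz$. Then $\Phi(a,\bar b)=H\phi_g(z)$, and
$$
|\Phi(a,\bar b)|\le\frac{\|\phi\|_\infty}\kappa\int_{\mathbb D}\frac{dm(w)}{|1-z\bar w|^2}
=\frac{\|\phi\|_\infty}\kappa\sum_{n\ge0}\frac{|z|^{2n}}{n+1}
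\le\frac{\|\phi\|_\infty}\kappa\big(1+d(a,b)\big), \tag{5}
$$
where $d(a,b)=\log\frac{1+|z|}{1-|z|}$ is the hyperbolic distance. In the coordinates of [BR99, Appendix C], this is their bound $\sup|\phi_\varepsilon|\ll|\log\varepsilon|$.

**Products of several forms.** Let $f=\psi_1\cdots\psi_k$ with $k\ge2$, where the $\psi_j$ are bounded eigenfunctions on $Y$. Let $\nu$ be the sum of their eigenvalues. Then
$$
q:=(\nu-\Delta)f=(1-|z|^2)^2\sum_{i\ne j}\partial\psi_i\,\bar\partial\psi_j\prod_{l\ne i,j}\psi_l .
$$
The proof of Lemma 1 works verbatim with $L^\infty$ in place of $L^4$. Together with (5), it gives
$$|Hq_g(z)|\ll\frac1{1-|z|}\Big(1+\log\frac1{1-|z|}\Big)^{k-2},$$
with a constant depending on the $\psi_j$. The argument of Section 4, applied to the spectral measure of $f$, then gives $B(T,2T)\ll(\log T)^{2k-4}$. For $k=2$ this is the theorem of [BR04] for two different Maass forms.

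## References

[A+] A. Adve, J. Bonifacio, P. Kravchuk, D. Mazáč, S. Pal, A. Radcliffe, G. Rogelberg, *Weyl bound for trilinear periods via conformal bootstrap*, arXiv:2508.20576.

[Be] F. A. Berezin, *General concept of quantization*, Comm. Math. Phys. 40 (1975), 153–174.

[BR99] J. Bernstein, A. Reznikov, *Analytic continuation of representations and estimates of automorphic forms*, Ann. of Math. 150 (1999), 329–352.

[BR04] J. Bernstein, A. Reznikov, *Estimates of automorphic functions*, Mosc. Math. J. 4 (2004), 19–37.

[BR10] J. Bernstein, A. Reznikov, *Subconvexity bounds for triple L-functions and representation theory*, Ann. of Math. 172 (2010), 1679–1718.

[Go] A. Good, *Cusp forms and eigenfunctions of the Laplacian*, Math. Ann. 255 (1981), 523–548.

[HKZ] H. Hedenmalm, B. Korenblum, K. Zhu, *Theory of Bergman Spaces*, Springer, 2000.

[Iw] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

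[JPZ] J. Jung, I. Park, P. Zenz, *Sharp effective equidistribution of closed geodesics in compact hyperbolic surfaces*, arXiv:2609.27071.

[KO] B. Krötz, E. Opdam, *Analysis on the crown domain*, Geom. Funct. Anal. 18 (2008), 1326–1421.

[KS] B. Krötz, R. J. Stanton, *Holomorphic extensions of representations: (I) automorphic functions*, Ann. of Math. 159 (2004), 641–724.

[Sa] P. Sarnak, *Integrals of products of eigenfunctions*, Internat. Math. Res. Notices 1994, no. 6, 251–260.

[Se] A. Selberg, *Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series*, J. Indian Math. Soc. 20 (1956), 47–87.
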